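\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of Optimal Distributed 6-Coloring for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chechik and Mukhtar that planar graphs can be 6-colored by a deterministic distributed algorithm in $O(\log n)$ rounds, which is optimal. Apart from vertices of degree at most 5, our algorithm removes a single structure: a wheel whose seven vertices all have degree 6. One degree count in a triangulation shows that a constant fraction of the graph is removed each time, and the pigeonhole principle shows that a removed wheel can always be colored. The proof needs no form of Brooks' theorem, no analysis of intersecting cycles and no separators, and the algorithm sends only $O(\log n)$-bit messages.

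We also include a brief proof of the known $\Omega(n)$ lower bound for 4-coloring planar graphs.
\end{abstract}

\section{Introduction}

A proper $k$-coloring of a graph $G=(V,E)$ gives each vertex a color from $\{1,\dots,k\}$ so that the two ends of every edge get different colors. In the distributed version of the problem, the $n$ vertices of $G$ are processors that exchange messages with their neighbors in synchronous rounds, and each of them has to output its own color. The cost of an algorithm is its number of rounds. The LOCAL model allows messages of any length, while the CONGEST model allows $O(\log n)$ bits per message.

Graphs of constant maximum degree $\Delta$ can be $(\Delta+1)$-colored in $O(\log^* n)$ rounds \cite{GPS,Linial}. Planar graphs may have large degrees, and for them one wants a number of colors that does not depend on $\Delta$. Linial \cite{Linial} proved that any constant number of colors takes $\Omega(\log n)$ rounds, already on trees. Goldberg, Plotkin and Shannon \cite{GPS} matched this bound with 7 colors (see also \cite{BE}). Their algorithm repeatedly removes the vertices of degree at most 6, which always form a constant fraction of the graph, and then colors the removed layers in reverse order. For 6 colors it is not enough to lower the threshold, since a large planar graph may have only a handful of vertices of degree at most 5.

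Chechik and Mukhtar \cite{CM} obtained 6 colors in $O(\log n)$ rounds. They also remove every cycle of length at most 10 whose vertices have degree at most 6 and induce neither a clique nor an odd cycle. Such cycles are colored with the help of Brooks' theorem. The difficult part of their proof is to show that enough vertices are removed. It goes through a structural analysis of short cycles that share an edge, an edge-deletion procedure with a charging argument, and a final degree count. Independently, Aboulker, Bonamy, Bousquet and Esperet \cite{ABBE} gave a 6-list-coloring algorithm with $O(\log^3 n)$ rounds. Postle \cite{Postle} later proved the stronger result that 5-list-coloring is possible in $O(\log n)$ rounds of the LOCAL model. His proof uses planar separators and the deep theory of hyperbolic families \cite{PT}.

In this paper we reprove the theorem of Chechik and Mukhtar, including their $O(\log n)$ bound on the message size (Theorem \ref{thm:main}). The graph theory in our proof consists of two short lemmas. The idea is to compare the graph with a triangulation that contains it. If few vertices have degree at most 5, then most vertices have degree exactly 6 in both graphs, and so do their neighbors. Each such vertex is the center of a wheel (Lemma \ref{lem:count}). This wheel can be colored greedily, after two of its outer vertices are given the same color (Lemma \ref{lem:extend}). The triangulation appears only in the analysis.

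Several ingredients are borrowed. The plan of removing small structures, breaking symmetry in all layers at once and coloring backwards is that of \cite{CM}. Overlapping structures are handled as in \cite{Postle}, by erasing and recoloring them in an order given by a coloring of a graph power. Giving two neighbors of the last vertex the same color is the device of Lov\'asz's proof of Brooks' theorem \cite{Lovasz}. The wheel itself is Franklin's configuration from the four color problem \cite{Franklin}; see \cite{IKMMTT} for the role of 6-regular regions in fast sequential 4-coloring. Vertices of degree 6 whose neighbors lie on a cycle also appear in the parallel 5-coloring algorithm of Hagerup, Chrobak and Diks \cite{HCD}, which relies on contractions. Our contribution is the observation that this one configuration suffices for distributed 6-coloring, and the resulting short proof.

\section{Preliminaries}\label{sec:preliminaries}

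All graphs are finite and simple. We write $d(v,H)$ for the degree of $v$ in a graph $H$, and $H[U]$ for the subgraph induced by $U\subseteq V(H)$. The graph $H^3$ has vertex set $V(H)$, and joins two distinct vertices if their distance in $H$ is at most 3. A partial proper 6-coloring of $H$ is a proper 6-coloring of an induced subgraph of $H$. A color is \emph{free} at an uncolored vertex if no neighbor of that vertex has it.

We use the following textbook facts (see e.g.\ \cite[Section 4.2]{Diestel}).

\begin{claim}\label{claim:planar}
A planar graph has average degree at most 6 and contains no $K_5$. If it has at least three vertices, then it is a spanning subgraph of a \emph{triangulation}, that is, of a simple plane graph in which every face is bounded by a triangle.
\end{claim}

The only other tool is the standard symmetry-breaking routine, which is also used in \cite{CM}.

\begin{theorem}[\cite{GPS,Linial}]\label{thm:bounded}
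Let $\Delta$ and $c$ be constants. A graph of maximum degree at most $\Delta$, whose vertices have distinct identifiers from $\{1,\dots,n^c\}$, can be properly $(\Delta+1)$-colored by a deterministic algorithm in $O(\log^* n)$ rounds with messages of $O(\log n)$ bits.
\end{theorem}

Section \ref{sec:wheels} defines the structures that we remove and shows how to color them. Section \ref{sec:six} shows that there are many of them and gives the algorithm. Section \ref{sec:lower}, which is independent of the others, treats lower bounds.

\section{Removable Wheels}\label{sec:wheels}

\begin{definition}[Removable Vertex]
Let $v$ be a vertex of a graph $H$.
\begin{itemize}
\item We call $v$ \emph{low} if $d(v,H)\le 5$. In this case let $R(v,H)=\{v\}$.
\item We call $v$ a \emph{hub} if $v$ and all its neighbors have degree exactly 6 in $H$, and the neighbors of $v$ are the vertices of a 6-cycle in $H$. This cycle, called the \emph{rim}, may have chords. In this case let $R(v,H)$ be the \emph{wheel} consisting of $v$ and its six neighbors.
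\end{itemize}
A vertex is \emph{removable} if it is low or a hub.
\end{definition}

The first lemma says that $R(v,H)$ can be colored regardless of the colors around it.

\begin{lemma}\label{lem:extend}
Let $v$ be a removable vertex of a planar graph $H$. Every partial proper 6-coloring of $H$ that leaves all of $R(v,H)$ uncolored can be properly extended to $R(v,H)$.
\end{lemma}

\begin{proof}
A low vertex always has a free color, so let $v$ be a hub. A rim vertex has at least three of its six neighbors in the wheel, so it has at least three free colors. An end of a chord has at least four.

We claim that some color is free at two non-adjacent rim vertices. If the rim has no chord, there are at least 18 pairs consisting of a rim vertex and a color free at it. Hence one of the six colors is free at three rim vertices, and these are not pairwise adjacent because a chordless 6-cycle has no triangle. If the rim has a chord, there are at least 20 such pairs. Hence some color is free at four rim vertices, and these are not pairwise adjacent because they would form a $K_5$ with $v$.

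Give this color to the two non-adjacent vertices. Then color the other four rim vertices one at a time. Each has a free color, as its neighbor $v$ is still uncolored. The rim now uses at most five colors, so a color is left for $v$.
\end{proof}

\section{Finding a 6-coloring}\label{sec:six}

The second lemma guarantees that each iteration of the algorithm makes progress.

\begin{lemma}\label{lem:count}
Every planar graph $H$ has at least $|V(H)|/49$ removable vertices.
\end{lemma}

\begin{proof}
We may assume that $|V(H)|\ge 3$, as otherwise all vertices are low. Add edges to $H$ to get a triangulation $T$. Let $X$ be the set of vertices $u$ for which $d(u,H)\ne 6$ or $d(u,T)\ne 6$, and let $L\subseteq X$ be the set of low vertices of $H$. The average degree of $T$ is at most 6, and the vertices outside $X$ have degree exactly 6, so
\begin{equation}\label{eq:average}
\sum_{u\in X} d(u,T)\le 6|X|.
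\end{equation}
Every vertex of $X\setminus L$ has degree at least 7 in $T$. Thus \eqref{eq:average} gives $7(|X|-|L|)\le 6|X|$, that is, $|X|\le 7|L|$. Let $Y$ consist of the vertices of $X$ and their neighbors in $T$. By \eqref{eq:average} again, $|Y|\le 7|X|\le 49|L|$.

Now let $v\notin Y$. Then $v$ and its neighbors in $T$ have degree 6 in both graphs, so every edge of $T$ incident to one of them is an edge of $H$. The faces of $T$ around $v$ are triangles, so the six neighbors of $v$ form a cycle in $T$, and hence in $H$. Therefore $v$ is a hub of $H$. It follows that the number of removable vertices is at least $|L|+|V(H)\setminus Y|\ge |V(H)|/49$.
\end{proof}

\subsection{The algorithm}

The network is a planar graph $G=(V,E)$ on $n$ vertices, with distinct identifiers from $\{1,\dots,n^c\}$ for a constant $c$. The input of a vertex is $n$ and its identifier. No embedding is given. Let $\beta=1+49\lceil \ln n\rceil$.

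\medskip

\begin{algorithm}[H]\small
\caption{6-color a planar graph $G$}\label{alg:color}
\DontPrintSemicolon
\tcp{Part 1: partition the vertices into layers}
$G_1\gets G$\;
\For{\upshape $i\gets 1$ \textbf{to} $\beta$}{
  Let $S_i$ be the set of removable vertices of $G_i$.\;
  $V_i\gets\bigcup_{v\in S_i}R(v,G_i)$ and $G_{i+1}\gets G_i-V_i$\;
}
\tcp{Part 2: compute one schedule for all the layers}
Let $F=G[V_1]\cup\dots\cup G[V_\beta]$. Compute a proper $187$-coloring $\sigma$ of $F^3$ by Theorem \ref{thm:bounded}.\;
\tcp{Part 3: color the layers in reverse order}
\For{\upshape $i\gets\beta$ \textbf{downto} $1$}{
  \For{\upshape $k\gets 1$ \textbf{to} $187$}{
    In parallel, every $v\in S_i$ with $\sigma(v)=k$ erases any colors on $R(v,G_i)$, and then colors all of $R(v,G_i)$ by Lemma \ref{lem:extend} applied to $G_i$.\;
  }
}
\end{algorithm}

\medskip

\begin{lemma}\label{lem:correct}
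Algorithm \ref{alg:color} outputs a proper 6-coloring of $G$.
\end{lemma}

\begin{proof}
Since $S_i\subseteq V_i$, Lemma \ref{lem:count} gives $|V(G_{\beta+1})|\le (48/49)^\beta n<1$, so the layers $V_1,\dots,V_\beta$ partition $V$. Every vertex of $V_i$ has degree at most 6 in $G_i$. Hence $F$ has maximum degree at most 6, and $F^3$ has maximum degree at most $6+30+150=186$, as Part 2 requires.

Consider step $(i,k)$ of Part 3. So far only vertices of $G_i$ have been colored. If distinct vertices $u$ and $v$ act in this step, then $R(u,G_i)$ and $R(v,G_i)$ are disjoint and no edge joins them, since otherwise $u$ and $v$ would be within distance 3 in $G[V_i]$ and so $\sigma(u)\ne\sigma(v)$. The parallel recolorings therefore do not affect each other. By Lemma \ref{lem:extend}, the step keeps the partial coloring proper, and every vertex that had a color before the step has one after it. Each vertex of $V_i$ lies in $R(v,G_i)$ for some $v\in S_i$, so it has a color from step $(i,\sigma(v))$ onward.
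\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm \ref{alg:color} can be implemented in $O(\log n)$ rounds with messages of $O(\log n)$ bits.
\end{lemma}

\begin{proof}
After neighbors exchange identifiers, an iteration of Part 1 takes three rounds. The vertices of degree 6 in $G_i$ send out their lists of neighbors in $G_i$, which lets each vertex decide whether it is a hub. The hubs notify their rims, and then the vertices of $V_i$ announce that they leave.

In Part 2, a round in $F^3$ is simulated by forwarding the messages, tagged with sender and recipient, for three rounds in $F$. As $F$ has bounded degree, each edge carries $O(1)$ of them. So Part 2 takes $O(\log^* n)$ rounds.

Each of the $187\beta$ steps of Part 3 takes three rounds. The vertices of $V_i$ send out the identifiers and current colors of their at most six neighbors in $G_i$. The acting vertices choose the new colors and pass them to their rims, if any. Then every vertex announces its current color.
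\end{proof}

Lemmas \ref{lem:correct} and \ref{lem:rounds} together give the theorem of Chechik and Mukhtar.

\begin{theorem}\label{thm:main}
There is a deterministic distributed algorithm that properly 6-colors every planar graph on $n$ vertices in $O(\log n)$ rounds, in both the LOCAL and the CONGEST models.
\end{theorem}

\begin{remark}
The same algorithm works when each vertex must choose from its own list of six colors (of $O(\log n)$ bits each). Only Lemma \ref{lem:extend} needs an addition, where a free color now has to belong to the list of the vertex. If some rim vertex has a free color outside the list of the hub, assign it, and color the remaining rim vertices and then the hub greedily. Otherwise all free colors of the rim lie among the six colors of the hub, and the proof is unchanged.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

The number of rounds in Theorem \ref{thm:main} is optimal, because trees are planar and coloring them with a constant number of colors takes $\Omega(\log n)$ rounds \cite{Linial}. It is also known that the number of colors cannot be lowered to four \cite{ABBE,CM}. For completeness we derive this in the form given in \cite{CM}. The proof is the familiar parity argument against 2-coloring a path (cf.\ \cite{Linial}), applied to powers of a path.

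\begin{theorem}
A distributed algorithm, possibly randomized, that properly 4-colors every planar graph on $n$ vertices with probability greater than $1/2$ needs $\Omega(n)$ rounds. The same holds for 3-coloring outerplanar graphs.
\end{theorem}

\begin{proof}
Let $q\in\{3,4\}$ be the number of colors, and let $n$ be large. Given an ordering of the identifiers $1,\dots,n$, join two of them if their positions differ by less than $q$. For $q=3$ this graph is a strip of triangles, so it is outerplanar. For $q=4$ it is planar, since each new vertex can be drawn in a face bounded by the previous three. Any $q$ consecutive vertices form a clique. So in a proper $q$-coloring, two vertices have the same color exactly when their positions are congruent modulo $q$.

Let $G$ come from the natural ordering, and let $G'$ come from the ordering in which $n$ is moved to just after $\lfloor n/2\rfloor$. Choose $b\equiv 1 \pmod q$ with $|b-3n/4|\le 2$. The vertex $b$ has position $b$ in $G$ and position $b+1$ in $G'$. Hence the vertices $1$ and $b$ must get equal colors in $G$ and different colors in $G'$.

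A vertex has the same neighbors in $G$ and $G'$ unless its identifier is within 3 of $\lfloor n/2\rfloor$ or of $n$. In $G$, all such vertices are at distance at least $n/12-2$ from both $1$ and $b$. So in an algorithm with at most $n/20$ rounds, the vertices $1$ and $b$ have the same views in the two graphs, and the probability $p$ that they output equal colors is the same in both. The algorithm then succeeds with probability at most $p$ on $G$ and at most $1-p$ on $G'$, and one of these is at most $1/2$.
\end{proof}

\end{document}
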